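# Diophantine sets in the free resolutions of symmetric ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le, Nagel, Nguyen and Römer conjectured that regularity and projective dimension are eventually linear along every invariant chain of homogeneous ideals. We disprove both conjectures over every field, even for chains invariant under the symmetric groups. In characteristic zero the deviation from linearity can detect the squares or the primes, and eventual linearity is undecidable. We also prove that both invariants are linear up to a bounded error for all chains of monomial ideals, and for all chains with one row of variables.

## 1. Introduction

Fix a field $K$ and an integer $c\ge1$. Let
$$R_n=K[x_{ij}:1\le i\le c,\ 1\le j\le n],\qquad R=\bigcup_nR_n .$$
We call $i$ the row and $j$ the column of $x_{ij}$. An injection $\pi:[k]\to[n]$ acts by $x_{ij}\mapsto x_{i\pi(j)}$. A chain of ideals $I_n\subseteq R_n$ is *Sym-invariant* if $\pi(I_k)\subseteq I_n$ for all injections $\pi$. It is *Inc-invariant* if this holds for all increasing injections.

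Such chains are finitely generated up to symmetry. This goes back to Cohen [Co], Aschenbrenner–Hillar [AH] and Hillar–Sullivant [HS]; the proof for arbitrary Inc-invariant chains was completed by Kahle, Le and Römer [KLR]. Their Hilbert series have a rational generating function [NR]. The two main conjectures on their free resolutions are the following.

**Conjectures** ([LNNR1, Conjecture 1.1], [LNNR2, Conjecture 1.3]). *Along every Sym- or Inc-invariant chain of homogeneous ideals, $\operatorname{reg}I_n$ and $\operatorname{pd}R_n/I_n$ are linear functions of $n$ for $n\gg0$.*

### Previous results

- Le, Nagel, Nguyen and Römer proved a linear upper bound for the regularity. They also proved the regularity conjecture for Artinian chains and the projective dimension conjecture for Cohen–Macaulay chains [LNNR1, LNNR2].
- For $c=1$, Murai [Mu] proved both conjectures for Sym-invariant monomial chains. Raicu [Ra] independently proved the regularity statement.
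- For $c=1$ and Inc-invariant monomial chains, Le and Nguyen [LN] proved that $\lim\operatorname{reg}I_n/n$ exists. They proved that the projective dimension is eventually linear if the chain is saturated.
- For $c=1$, both conjectures hold for edge ideals [HNT, HHLNN].
- For $\mathrm{GL}$-equivariant modules there are positive results of Sam–Snowden [SS] and Ganapathy [Ga].

The general statements still appear as conjectures in [HKL] (August 2026).

### New results

Let $\mathbb N=\{0,1,2,\dots\}$. For $f\in K[a_1,\dots,a_c]$, set $\varepsilon_f(N)=1$ if $f(a)=0$ for some $a\in\mathbb N^c$ with $a_1+\dots+a_c=N$. Otherwise set $\varepsilon_f(N)=0$.

**Theorem A.** *Let $K$ be any field, and let $f\in K[a_1,\dots,a_c]$ satisfy $f(0)\ne0$. There are integers $\ell,\kappa$ and a homogeneous ideal $I\subset R$, invariant under all permutations of the columns, such that $I_n=I\cap R_n$ satisfies*
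$$\operatorname{reg}I_n=n+\kappa+\varepsilon_f(n-\ell),\qquad \operatorname{pd}R_n/I_n=cn-1+\varepsilon_f(n-\ell)$$
*for all $n>\ell$.*

**Corollary B.**

1. *Both conjectures fail for Sym-invariant chains for every $c\ge1$ in positive characteristic, and for every $c\ge2$ in characteristic zero.*
2. *In characteristic zero, $\varepsilon_f$ can be the indicator function of the positive squares ($c=2$) or of the composite numbers ($c=3$). So neither invariant need be eventually quasi-polynomial.*
3. *For $K=\mathbb Q$ and a suitable fixed $c$, no algorithm decides, from finitely many homogeneous generators of $I$ up to symmetry, whether $\operatorname{reg}(I\cap R_n)$ is eventually linear. The same holds for projective dimension.*

For Inc-invariant chains, the conjectures also fail for quadratic monomial ideals, and for one row in characteristic zero.

**Theorem C.**

1. *For $c=2$ and any $K$, there is an Inc-invariant chain of edge ideals such that, for $n\ge4$, the pair $(\operatorname{reg}I_n,\operatorname{pd}R_n/I_n)$ is $(2,2n-2)$ for even $n$ and $(3,2n-1)$ for odd $n$.*
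2. *For $c=1$ and any $\lambda\in K^\times$, there is an Inc-invariant chain of homogeneous ideals such that, for $n\ge16$,*
$$\operatorname{reg}I_n=11\iff\lambda^n=1\iff\operatorname{pd}R_n/I_n=n .$$

In both settings of Theorem C we prove a corrected form of the conjectures.

**Theorem D.** *Let $(I_n)$ be an Inc-invariant chain of proper homogeneous ideals. Suppose that the ideals are monomial, or that $c=1$. Then there are $\alpha,\beta\in\mathbb N$ with*
$$\operatorname{reg}R_n/I_n=\alpha n+O(1),\qquad\operatorname{pd}R_n/I_n=\beta n+O(1).$$

We do not settle exact linearity for Sym-invariant chains with $c=1$ in characteristic zero. We also leave open whether Theorem D holds for all chains.

The idea behind Theorem A is that the equations of a symmetric ideal involve boundedly many columns, whereas a local cohomology class can involve a sum over all columns. Such sums produce Euler operators $\sum_jx_{ij}\partial_{ij}$, whose eigenvalues count columns. Section 2 builds a module in which this happens, and Section 3 transfers it to an ideal. Transferring the regularity of a module to an ideal through a large degree shift is in the spirit of [Ul], although the construction here is different.

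**Conventions.** We write $H^k$ for local cohomology at the homogeneous maximal ideal. Thus $\operatorname{reg}M=\max\{k+d:H^k(M)_d\ne0\}$, and $\operatorname{depth}M$ is the least $k$ with $H^k(M)\neq0$. Over $R_n$ we have $\operatorname{pd}M=cn-\operatorname{depth}M$. Tensor products are over $K$.

## 2. A module that counts columns

After scaling $f$, there are $m\ge1$ and matrices $C_1,\dots,C_c\in K^{m\times m}$ with
$$f(a)=\det\Big(1+\sum_ia_iC_i\Big).\tag{1}$$
This is the standard linearization of a polynomial (cf. [Va]). Indeed,
$$\det(X+pq\,e_ke_l^{T})=\det\begin{pmatrix}X&pe_k\\-qe_l^T&1\end{pmatrix}.$$
Starting from the $1\times1$ matrix $(f)$, use this identity to split terms of degree at least two until all entries are affine linear. The constant part is invertible because $f(0)\neq0$, and we multiply by its inverse. The procedure is effective, and $m$ is bounded in terms of $c$ and $\deg f$.

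For a finite set $J$ of columns, put
$$B_J=K[x_{ij}:i\in[c],\,j\in J]\big/(x_{ij}x_{i'j}:i,i'\in[c],\,j\in J).$$
The monomials with at most one variable from each column form a basis of $B_J$. We use this basis to lift elements of $B_J$ to polynomials.

Fix $J$ with $N=|J|\ge1$. Define standard graded rings
$$Q=K[s,y,u]/(su-y^2),\qquad P_J=K[s,y][x_{ij}:i\in[c],\,j\in J].$$
Consider the following quotients of $P_J$:
$$G_0=K[s,y]\otimes B_J,\qquad G_{ij}=Q\otimes B_{J\setminus j}\quad(i\in[c],\,j\in J).$$
In $G_{ij}$, the variable $x_{ij}$ maps to $u$ and the other variables of column $j$ map to $0$.

Let $G=G_0\oplus\bigoplus G_{ij}$. Let $g=(1,\dots,1)\in G$, and let $h_{ij}\in G$ have entry $u$ in $G_{ij}$ and entry $0$ elsewhere. Let $F\subseteq G$ be the $P_J$-submodule generated by $g$ and the $h_{ij}$. Checking each component gives
$$x_{ij}x_{i'j}\,g=\delta_{ii'}\,x_{ij}h_{ij}.\tag{2}$$
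Hence projection to $G_0$ gives an exact sequence
$$0\to\bigoplus_{i,j}G_{ij}h_{ij}\to F\to G_0\to0,\qquad G_{ij}h_{ij}\cong G_{ij}(-1).\tag{3}$$

**Lemma 2.1.** *$F$ is Cohen–Macaulay of dimension two, and the top nonzero degree of $H^2(F)$ is $N-1$.*

*Proof.* The outer terms of (3) are Cohen–Macaulay of dimension two. The top degrees of $H^2(K[s,y])$ and $H^2(Q)$ are $-2$ and $-1$. So those of $H^2(G_0)$ and $H^2(G_{ij}(-1))$ are $N-2$ and $N-1$. ∎

Let $M$ be the quotient of $(F/yF)\otimes K^m$ by the submodule generated by the elements
$$s\,(h_{ij}\otimes v+x_{ij}g\otimes C_iv),\qquad i\in[c],\ j\in J,\ v\in K^m.\tag{4}$$

**Proposition 2.2.** *We have $H^k(M)=0$ for $k\ge2$. The module $H^0(M)$ is concentrated in degree $N$, and $H^1(M)$ vanishes in degrees above $N$. Moreover,*
$$H^0(M)_N\ne0\iff\varepsilon_f(N)=1\iff H^1(M)_N\ne0 .$$

*Proof.* Put $U=B_J\otimes K^m$ and $U_j=B_{J\setminus j}\otimes K^m$.

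*A basis of $M$.* Sequence (3) stays exact modulo $y$, and $Q/yQ=K[s,u]/(su)$. By (2) and $su=0$, the element (4) is killed by every variable of column $j$. It is also killed by every product of two variables from one column. So its multiples are spanned by its products with $s^kb$, where $k\ge0$ and $b$ is a basis monomial of $B_{J\setminus j}$. These relations eliminate exactly the elements $s^{k+1}bh_{ij}\otimes v$. Therefore, as a vector space,
$$M=U[s]\,g\ \oplus\ \bigoplus_{i,j}U_j[u]\,h_{ij}.$$

*The Čech complex.* The variable $y$ kills $M$. The product of any two distinct variables among $s$ and the $x_{ij}$ acts nilpotently. So the Čech complex of $M$ has only two terms:
$$M\longrightarrow M_s\oplus\bigoplus_{i,j}M_{x_{ij}}=U[s^{\pm1}]\oplus\bigoplus_{i,j}U_j[u^{\pm1}].$$
In $M_s$ we have $g\mapsto1$ and $h_{ij}\otimes v\mapsto-x_{ij}\otimes C_iv$. In $M_{x_{ij}}$ we have $g\mapsto1$ and $h_{ij}\mapsto u$. The other generators $h_{i'j'}$, the variable $s$, and the other variables of column $j$ become zero there.

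The subspace $sU[s]g\oplus\bigoplus uU_j[u]h_{ij}$ maps isomorphically onto $sU[s]\oplus\bigoplus u^2U_j[u]$. Dividing by this acyclic subcomplex, we find that $H^0(M)$ and $H^1(M)$ are the kernel and cokernel of a graded map
$$\varphi:\ Ug\oplus\bigoplus_{i,j}U_jh_{ij}\longrightarrow U[s^{-1}]\oplus\bigoplus_{i,j}u\,U_j[u^{-1}].$$
For $b\in U$ and $j\in J$, write $b=b^{(j)}+\sum_ix_{ij}\partial_{ij}b$ with $b^{(j)},\partial_{ij}b\in U_j$. Then
$$\varphi\Big(bg+\sum b_{ij}h_{ij}\Big)=\Big(b-\sum_{i,j}x_{ij}C_ib_{ij},\ \ \big(b^{(j)}+u(\partial_{ij}b+b_{ij})\big)_{i,j}\Big).$$

*The kernel.* The equations $b^{(j)}=0$ for all $j$ say that $b$ lies in the top degree $N$ of $U$. The remaining equations are $b_{ij}=-\partial_{ij}b$ and
$$\Big(1+\sum_iC_i\sum_jx_{ij}\partial_{ij}\Big)b=0 .$$
Let $w\in B_J$ be a monomial of degree $N$ with $a_i$ variables from row $i$. On $w\otimes K^m$ this operator is the matrix $1+\sum a_iC_i$. Every $a\in\mathbb N^c$ with sum $N$ occurs. By (1), the kernel is nonzero exactly when $\varepsilon_f(N)=1$.

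*The cokernel.* The target of $\varphi$ vanishes above degree $N$. In degree $N$, source and target both have dimension $mc^N+cN\cdot mc^{N-1}$. So in that degree the kernel and cokernel have the same dimension. ∎

## 3. Proof of Theorem A

We realize $s$ and $y$ inside boundedly many columns, so that no additional rows are needed. Put $\ell=2m+3$.

### Step 1. An ambient chain

A *labelling* of $[n]$ gives each column one of the labels $\circ,\ s,\ s+y,\ u_1,\dots,u_c$, subject to three conditions:

- at most $\ell$ columns have a label in $\{s,s+y\}$;
- at most $m+1$ columns have label $s+y$;
- at most one column has a label in $\{u_1,\dots,u_c\}$.

Let $J(\omega)$ be the set of columns to which the labelling $\omega$ gives the label $\circ$. Define a graded homomorphism
$$\operatorname{ev}_\omega:R_n\to Q\otimes B_{J(\omega)}$$
as follows. Variables in columns labelled $\circ$ map to themselves. A column $(x_{1j},\dots,x_{cj})$ labelled $s$, $s+y$ or $u_i$ maps to $se_1$, $(s+y)e_1$ or $ue_i$, respectively. Put
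$$\mathfrak a_n=\bigcap_\omega\ker\operatorname{ev}_\omega,\qquad\Lambda_n=R_n/\mathfrak a_n .$$

**Lemma 3.1.**

1. *The chain $(\mathfrak a_n)$ is Sym-invariant, and setting column $n+1$ to zero maps $\mathfrak a_{n+1}$ into $\mathfrak a_n$.*
2. *$H^0(\Lambda_n)=0$ for all $n\ge1$.*
3. *There is a constant $\rho$ with $\operatorname{reg}\Lambda_n\le n+\rho$ for all $n$.*

*Proof.* (1) Labellings restrict along injections, and every labelling extends by $\circ$.

(2) The ring $Q$ is a domain. So if $\omega$ uses a label other than $\circ$, some variable maps to a nonzerodivisor, and $\operatorname{ev}_\omega$ kills $H^0(\Lambda_n)$. The remaining labelling $(\circ,\dots,\circ)$ is redundant in the intersection. Indeed, its evaluation is determined by the coefficients of $u^0$ and $u^1$ in the evaluations at $(u_i,\circ,\dots,\circ)$, for $i\in[c]$.

(3) At most $\ell+1$ columns have a label other than $\circ$. So $\mathfrak a_n$ contains every monomial that has degree at least two in each of $\ell+2$ columns. Apply Lemma 5.3 below, whose proof is independent of this section, with $\delta=1$. ∎

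### Step 2. Copies of $F$ inside $\Lambda_n$

Consider pairs $S\subset T\subseteq[n]$ with $|T|=\ell$ and $2\le|S|\le m+1$. A labelling has *type* $(S,T)$ if it equals $s+y$ on $S$ and $s$ on $T\setminus S$. Write $\xi_t=x_{1t}$, and define
$$\gamma_{S,T}=\prod_{t\in T}\xi_t^2\ \prod_{(t,t')}\Big[(\xi_t-\xi_{t'})\prod_{t''\in T\setminus\{t,t'\}}\big(\xi_t\xi_{t''}-(\xi_{t'}-\xi_t)^2\big)\Big].$$
Here $(t,t')$ runs over the ordered pairs in $T$ with exactly one member in $S$.

**Lemma 3.2.** *If $\omega$ has type $(S,T)$, then $\operatorname{ev}_\omega(\gamma_{S,T})$ is a nonzero element of $K[s,y]$ that does not depend on $\omega$. For all other $\omega$ it is zero.*

*Proof.* For type $(S,T)$, the variables $\xi_t,\xi_{t'}$ become independent linear forms in $s,y$. Each quadratic factor is then nonzero, as one sees modulo $\xi_t$. This gives the first assertion.

Conversely, suppose the value is nonzero. The first product forces all labels on $T$ to lie in $\{s,s+y,u_1\}$. The linear factors show that no label occurs on both $S$ and $T\setminus S$. Each of these two parts has at least two columns, so $s$ occurs on one part and $s+y$ on the other. If $u_1$ occurred too, one quadratic factor would become $su-y^2=0$. Hence the labelling is constant on each part. Since $|T\setminus S|\ge m+2$, that part has label $s$. ∎

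Choose an integer $e>\rho+\ell+1$ with $e-2\ge\deg\gamma_{S,T}$ for all pairs. This choice is independent of $n$. Multiply each $\gamma_{S,T}$ by a power of some $\xi_t$ with $t\in T\setminus S$, so that its degree becomes $e-2$. Lemma 3.2 remains true.

Fix $(S,T)$ and put $J=[n]\setminus T$. In a labelling of type $(S,T)$, either all columns of $J$ have label $\circ$, or one column $j$ has a label $u_i$ and the rest have label $\circ$. So these labellings correspond exactly to the components of $G$. Their evaluations factor through the surjection $R_n\to P_J$ given by the labels on $T$.

Choose linear forms $\tilde s,\tilde y$ in the $\xi_t$, $t\in T$, that lift $s,y$. Define elements of $\Lambda_n$ by
$$g^{S,T}=\tilde y^2\gamma_{S,T},\qquad h^{S,T}_{ij}=\tilde s\,x_{ij}^2\,\gamma_{S,T}\quad(j\in J).$$
Let $\bar\gamma\in K[s,y]$ be the nonzero value of $\gamma_{S,T}$. Since $su^2=y^2u$, these elements evaluate in $G$ to $y^2\bar\gamma\,g$ and $y^2\bar\gamma\,h_{ij}$. They vanish at all labellings not of type $(S,T)$. In particular, they do not depend on the choices made, and an injection $\pi$ carries them to the corresponding elements for $(\pi S,\pi T)$.

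Multiplication by $y^2\bar\gamma$ is injective on $G$. Hence these elements generate an ideal
$$F^{S,T}\subseteq\Lambda_n,\qquad F^{S,T}\cong F(-e).$$
A labelling has at most one type, so the sum of all the ideals $F^{S,T}$ is direct.

### Step 3. The ideal

Let $L_n\subseteq\Lambda_n$ be the ideal generated by the following elements, for all possible indices:

- **(a)** $\tilde y\,g^{S,T}$ and $\tilde y\,h^{S,T}_{ij}$;
- **(b)** $g^{S,T}-g^{S',T}$ and $h_{ij}^{S,T}-h_{ij}^{S',T}$, where $|S|=|S'|$;
- **(c)** $\xi_t\big(h_{ij}^{S_k,T}+x_{ij}\sum_{l=1}^m(C_i)_{lk}\,g^{S_l,T}\big)$, where $t\in T$, $k\in[m]$, and $|S_l|=l+1$ for all $l$.

Let $I_n\subset R_n$ be the preimage of $L_n$.

Injections preserve this list, so $(I_n)$ is Sym-invariant. Setting column $n+1$ to zero kills the listed elements that involve that column and fixes the others. With Lemma 3.1(1), this gives $I_{n+1}\cap R_n=I_n$. Thus $I=\bigcup I_n$ is a symmetric ideal with $I\cap R_n=I_n$.

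Now let $N=n-\ell\ge1$. Relations (a) replace each $F^{S,T}$ by $(F/yF)(-e)$, on which every $\xi_t$ with $t\in T$ acts as $s$. Relations (b) leave $m$ copies for each $T$, and relations (c) are then exactly (4). So we have an exact sequence
$$0\to L_n\to\bigoplus_{S,T}F(-e)\to\bigoplus_TM(-e)\to0 .$$
By Lemma 2.1 and Proposition 2.2, the only possibly nonzero local cohomology modules of $L_n$ are
$$H^1(L_n)\cong\bigoplus_TH^0(M)(-e)$$
and the middle term of
$$0\to\bigoplus_TH^1(M)(-e)\to H^2(L_n)\to\bigoplus_{S,T}H^2(F)(-e)\to0 .$$
Write $\varepsilon=\varepsilon_f(N)$. Then $H^1(L_n)$ is concentrated in degree $N+e$, and it is nonzero exactly when $\varepsilon=1$. The top nonzero degree of $H^2(L_n)$ is $N+e-1+\varepsilon$.

Finally, use the sequence $0\to L_n\to\Lambda_n\to R_n/I_n\to0$. Since $N+e-1>n+\rho$, all local cohomology of $\Lambda_n$ vanishes in degrees at least $N+e-1$. Also $H^0(\Lambda_n)=0$. It follows that:

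- $H^0(R_n/I_n)\cong H^1(L_n)$;
- the top nonzero degree of $H^1(R_n/I_n)$ is $N+e-1+\varepsilon$;
- for $k\ge2$, the module $H^k(R_n/I_n)$ is a quotient of $H^k(\Lambda_n)$, so it contributes at most $n+\rho$ to the regularity.

Therefore
$$\operatorname{depth}R_n/I_n=1-\varepsilon,\qquad\operatorname{reg}R_n/I_n=N+e+\varepsilon .$$
This proves Theorem A, with $\kappa=e-\ell+1$. ∎

### Proof of Corollary B

(1) In characteristic $p$, take $f=1+a_1+\dots+a_c$. Then $\varepsilon_f(N)=1$ exactly when $p\mid N+1$. In characteristic zero with $c\ge2$, take $f=1+a_1-a_2-\dots-a_c$. Then $\varepsilon_f(N)=1$ exactly when $N$ is odd.

(2) Take $f=(a_1+1)^2-a_1-a_2$ for the squares, and $f=(a_1+2)(a_2+2)-a_1-a_2-a_3$ for the composite numbers.

(3) By the Davis–Putnam–Robinson–Matiyasevich theorem [Ma], there is $\Phi\in\mathbb Z[t,a_1,\dots,a_k]$ such that no algorithm decides, given $t\in\mathbb N$, whether $\Phi(t,\cdot)$ has a zero in $\mathbb N^k$. Put $c=k+2$ and
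$$f_t=\Phi(t,a_1,\dots,a_k)^2+(a_1+\dots+a_c-2a_{k+1}-1)^2 .$$
Then $f_t(0)\ne0$. If $\Phi(t,\cdot)$ has no zero, then $\varepsilon_{f_t}$ vanishes identically. If it has a zero, then for large $N$ we have $\varepsilon_{f_t}(N)=1$ exactly when $N$ is odd. So each of the two invariants is eventually linear if and only if there is no zero.

It remains to compute generators of $I$ from $t$. By padding the matrices with zeros, we may take $m$ independent of $t$. Then $\bigcup\mathfrak a_n$, the integer $e$ and the forms $\gamma_{S,T}$ are independent of $t$. The ideal $\bigcup\mathfrak a_n$ is generated by a fixed finite set of orbits [Co, HS]. The elements (a)–(c) form finitely many orbits, which are computable from the matrices $C_i$. ∎

## 4. Proof of Theorem C

### Edge ideals with two rows

Write $x_j,y_j$ for the variables of column $j$. Let $\Gamma_n$ be the graph on the $2n$ variables with edges
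$$x_jy_{j+1},\quad y_jx_{j+1}\quad(1\le j<n),\qquad x_1x_n\quad(n\ge2).$$
Let $I_n$ be generated by the products of two distinct nonadjacent vertices.

Let $\pi:[k]\to[n]$ be increasing. Indices with consecutive images are consecutive, and indices with images $1,n$ must be $1,k$. So $\pi$ sends nonedges to nonedges, and the chain is Inc-invariant.

For even $n$, the graph $\Gamma_n$ is a path. For odd $n\ge3$, it is the disjoint union of an $n$-cycle and a path. For $n\ge4$ it has no triangle, so $R_n/I_n$ is its Stanley–Reisner ring. By Hochster's formula [BH, Chapter 5], this ring has depth $2$ and regularity $1$ for even $n$. It has depth $1$ and regularity $2$ for odd $n$. This proves (1).

### One row

Let $D=K[\tau]/(\tau^3)$ with $\deg\tau=0$. Let $C$ be the $K$-subalgebra of $D[u]\times D[v]$ generated by the five elements of degree one
$$u=(u,0),\quad v=(0,v),\quad a=(\tau^2u,\tau^2v),\quad b=(\tau u,0),\quad b'=(0,\tau v).$$
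It agrees with $D[u]\times D[v]$ in degrees at least two. So $C$ is Cohen–Macaulay of dimension one, and $H^1(C)$ vanishes above degree one. The space $H^1(C)_1$ is one-dimensional, with basis
$$\eta=[(\tau^2u,0)]=-[(0,\tau^2v)].$$

Let $\psi:K[X_1,\dots,X_8]\to C$ send the variables, in order, to
$$(u,a,a,b,b,b',b',v).$$
Put
$$q(Y_1,\dots,Y_7)=Y_4^2-Y_1Y_2+\lambda(Y_6^2-Y_2Y_7).$$
Delete the $k$-th entry of the displayed tuple and substitute the remaining entries in $q$. We always get $(Y_2,Y_4,Y_6)=(a,b,b')$. Since $b^2=ua$, $b'^2=va$ and $a^2=ab'=0$, the value of $q$ is
$$ua\quad(k=1),\qquad0\quad(1<k<8),\qquad\lambda va\quad(k=8).\tag{5}$$
For $k=1$ and $k=8$, this value is killed by each of the seven remaining entries.

Set $I_n=0$ for $n<16$. For $n\ge16$, identify $[n]$ with $\mathbb Z/n$, and call a set of cyclically consecutive indices an *arc*. A subset of an arc of size $8$ inherits a linear order that does not depend on the arc. We list its variables $x_T$ in that order. For $T\subseteq[n]$, define an ideal of $K[x_T]$ by
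$$\mathfrak b_T=\begin{cases}0&\text{if }|T|\le6,\\(x_t:t\in T)\,q(x_T)&\text{if $T$ is an arc of size }7,\\(q(x_T))&\text{if $T$ is an arc of size $8$ minus an interior point},\\\ker\psi&\text{if $T$ is an arc of size }8,\\(1)&\text{otherwise.}\end{cases}$$
Put $x^T=\prod_{t\in T}x_t$ and $I_n=\bigoplus_Tx^T\mathfrak b_T$. By (5) and the sentence following it, $\mathfrak b_T\subseteq\mathfrak b_{T\cup\{j\}}$ for all $T$ and $j$. Hence $I_n$ is an ideal.

Under an increasing injection $\pi:[k]\to[n]$ with $k\ge16$, the preimage of an arc of size at most $8$ is an arc of no greater size, and $\pi$ respects their linear orders. So if $\pi T$ is an arc of size $7$ or $8$, then so is $T$. If $\pi T$ falls under the third case, then $T$ falls under the second or third. Thus $\pi\mathfrak b_T\subseteq\mathfrak b_{\pi T}$ in all cases, and the chain is Inc-invariant.

Let $A=R_n/I_n$. Let $W_k\subseteq A$ be the ideal spanned by the monomials involving at least $k$ variables. Then:

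- $A/W_7$ is a Stanley–Reisner ring of positive depth and regularity at most $6$.
- $W_7/W_8=\bigoplus_{|T|=7}(K[x_T]/\mathfrak b_T)(-7)$ has regularity $9$. Its $H^0$ has as a basis the elements $\theta_i=x^{T_i}q(x_{T_i})$ of degree $9$, where $T_i=\{i,\dots,i+6\}$.
- $W_8\cong C(-8)^n$, with one summand for each arc $\{i,\dots,i+7\}$. Let $\eta_i\in H^1(W_8)_9$ be the corresponding copy of $\eta$.

Hence $\operatorname{reg}A/W_8\le9$ and $\operatorname{reg}A\le10$. Moreover, $\operatorname{reg}A=10$ exactly when $H^1(A)_9\neq0$. We also obtain an exact sequence
$$0\to H^0(A)\to\bigoplus_iK\theta_i\xrightarrow{\ \partial\ }\bigoplus_iK\eta_i\to H^1(A)_9\to0 .$$

The form $z=\sum x_j$ is a parameter on $W_8$. So $\partial\theta_i$ is the class of $(z\theta_i)/z$ in $(W_8)_z/W_8$. In $A$ we have $z\theta_i=x_{i-1}\theta_i+x_{i+7}\theta_i$. By (5), these two terms are $ua$ in summand $i-1$ and $\lambda va$ in summand $i$. On each summand, $ua/z=(\tau^2u,0)$ and $va/z=(0,\tau^2v)$. Therefore
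$$\partial\theta_i=\eta_{i-1}-\lambda\eta_i .$$
This square matrix is singular exactly when $\lambda^n=1$, which proves (2). ∎

## 5. Proof of Theorem D

Let $\mu$ denote either $\operatorname{pd}$ or $\operatorname{reg}$. For a bounded complex $X$ of finitely generated graded modules, this means the maximum of $i$, respectively $j-i$, over all nonzero $\operatorname{Tor}_i(X,K)_j$. We put $\mu(0)=-\infty$.

The invariant $\mu$ is additive on tensor products in disjoint sets of variables. In a short exact sequence of complexes, $\mu$ of any term is at most one more than the maximum for the other two. For the middle term it is at most that maximum.

### Monomials as words

As in [HS, KLS], we encode monomials by words. Let $\Sigma$ be the set of monomials in $c$ variables. A word of length $n$ over $\Sigma$ is a monomial of $R_n$. Write $w\le w'$ if $w$ is obtained from $w'$ by deleting letters and replacing letters by divisors. A set of letters or of words is *closed* if it is downward closed.

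For a closed set $L$ of words, let $K[L]_n$ be the monomial quotient of $R_n$ whose basis consists of the words of length $n$ in $L$. Define $K[A]$ similarly for closed $A\subseteq\Sigma$. If $(I_n)$ is an Inc-invariant chain of proper monomial ideals, then $R_n/I_n=K[L]_n$ for a closed set $L$.

A nonempty closed set is *irreducible* if any two of its elements have a common upper bound in it. An irreducible set contained in a finite union of closed sets lies in one of them. We use two known facts.

- By Higman's lemma [Hi], closed sets of words satisfy the descending chain condition, and each is a finite union of irreducible ones.
- The irreducible sets of words are exactly the concatenation products $X_1\cdots X_k$ in which each factor has one of two forms. A *starred* factor is $A_i^*$, the set of all words over a closed set $A_i\subseteq\Sigma$. An unstarred factor consists of the empty word and the letters of an irreducible set $A_i\subseteq\Sigma$. This is due to Kabil and Pouzet; see [GHKNS, Theorem 4.11].

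For each irreducible $P$, fix such an expression with $k$ minimal. Let $\sigma(P)$ be the maximum of $\mu(K[A_i])$ over the starred factors. If there are none, put $\sigma(P)=-\infty$; in that case $K[P]_n=0$ for large $n$.

**Lemma 5.1.** *Let $P=X_1\cdots X_k$ be irreducible.*

1. *$\mu(K[P]_n)\le\sigma(P)n+O(1)$.*
2. *The series $\sum_n\operatorname{Hilb}(K[P]_n;t)\,z^n$ is rational in $z$ over $\mathbb Q(t)$. Its denominator divides the product of the polynomials $1-z\operatorname{Hilb}(K[A_i];t)$ over the starred factors.*
3. *Let $A^*$ be a starred factor, and let $L'$ be a closed set not containing $P$. There are words $u,v$ such that, for every word $w$, we have $uwv\notin L'$, and $uwv\in P$ if and only if $w\in A^*$.*

*Proof.* Read a word $w\in P$ from left to right, and assign each letter to the earliest available factor whose alphabet contains it. Initially all factors are available. After a letter is assigned to $X_p$, the available factors are the later ones, together with $X_p$ if it is starred. This gives a sequence $p_1\le\dots\le p_n$. By induction, it is componentwise at most every valid assignment of the letters to factors. In particular, multiplying $w$ by a variable can only increase the sequence.

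These sequences therefore index a filtration of $K[P]_n$. Each quotient is a tensor product of $n$ monomial subquotients of $R_1$. The $j$-th tensor factor depends only on $(p_{j-1},p_j)$, where $p_0=0$. It equals $K[A_{p_j}]$ when $p_j=p_{j-1}$, and this holds for all but at most $k$ positions. This proves (1). Summing geometric series for each possible set $\{p_1,\dots,p_n\}$ proves (2).

For (3), write $P=P^-A^*P^+$. By minimality of $k$, we have $P^-A^*\ne P^-$ and $A^*P^+\ne P^+$. Both $P^-A^*$ and $A^*P^+$ are irreducible. So we can choose
$$u\in P^-A^*\setminus P^-,\qquad v\in A^*P^+\setminus P^+$$
so large that $uv$ dominates a given word of $P\setminus L'$. Then $uwv\notin L'$ for all $w$, and $uwv\in P$ for $w\in A^*$.

Conversely, suppose $uwv=w^-w^0w^+$ with $w^\pm\in P^\pm$ and $w^0\in A^*$. Since $u\notin P^-$, the word $w^-$ is shorter than $u$. Likewise $w^+$ is shorter than $v$. So $w$ is a subword of $w^0$. ∎

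**Lemma 5.2.** *For every closed set $L$ there are exact sequences of $\mathbb N^{cn}$-graded modules*
$$0\to K[L]_n\to E^0_n\to\dots\to E^r_n\to0$$
*with the following properties. Each $E^i_n$ is a finite direct sum of modules $K[P]_n$ with $P\subseteq L$ irreducible. The length $r$ and the lists of sets $P$ are independent of $n$. A component $K[P]_n\to K[P']_n$ of the differential is zero unless $P'\subsetneq P$.*

*Proof.* We first prove a claim. For every finite collection $\mathcal C$ of closed sets, there is a finite family $\mathcal P$ of irreducible subsets of $\bigcup\mathcal C$ such that each member of $\mathcal C$, and each intersection of two members of $\mathcal P$, is a union of members of $\mathcal P$.

Use Noetherian induction on $\bigcup\mathcal C$. We may assume that the members of $\mathcal C$ are irreducible. Let $P$ be a maximal member, and let $L'$ be the union of the others. Then $P\not\subseteq L'$. Apply the induction hypothesis to the collection with $P$ replaced by $P\cap L'$, and add $P$ to the resulting family. This proves the claim.

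Take $\mathcal P$ for $\mathcal C=\{L\}$. Each $w\in L$ lies in a unique smallest member $P(w)$, and $w\mapsto P(w)$ is order preserving. Let $V$ be a functor from the poset $(\mathcal P,\subseteq)$ to finite-dimensional vector spaces. It gives an $R_n$-module with component $V(P(w))$ in multidegree $w\in L$, and zero in all other multidegrees. This construction is exact.

The constant functor $K$ gives $K[L]_n$. The indecomposable injective functor $E_P$, which is $K$ on the members contained in $P$ and zero elsewhere, gives $K[P]_n$. The space $\operatorname{Hom}(E_P,E_{P'})$ is $K$ if $P'\subseteq P$, and zero otherwise.

Now take a minimal injective resolution of the constant functor. It is finite because $\mathcal P$ is a finite poset. By minimality, all its components $E_P\to E_P$ vanish. ∎

### The monomial case

Let $R_n/I_n=K[L]_n$, and take the complex $E_n$ of Lemma 5.2. Let $b$ be the largest value of $\sigma(P)$ among the sets $P$ that occur. Since the ideals are proper, $b\in\mathbb N$. By Lemma 5.1(1),
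$$\mu(R_n/I_n)=\mu(E_n)\le bn+O(1).$$

For the lower bound, choose $P$ maximal under inclusion among the sets that occur and have $\sigma(P)=b$. The summands $K[P']_n$ for which $P'$ does not strictly contain $P$ form a subcomplex $E'_n$. By the choice of $P$,
$$\mu(E_n/E_n')\le(b-1)n+O(1).\tag{6}$$

Let $L'$ be the union of the sets $P'\neq P$ occurring in $E'_n$. It does not contain $P$. Choose a starred factor $A^*$ of $P$ with $\mu(K[A])=b$, and choose $u,v$ as in Lemma 5.1(3). Let $k$ be the sum of their lengths.

For a multigraded $R_n$-module $X$, let $\Psi X$ be its part of multidegree $u$ in the initial columns and $v$ in the final columns. We regard it as a graded module over the variables of the middle $n-k$ columns. The functor $\Psi$ is exact. It sends a free module with generator of multidegree $a\in\mathbb N^{cn}$ either to zero, or to a free module whose generator has the middle part of $a$ as its multidegree. Applying $\Psi$ to a minimal free resolution of $E'_n$ therefore gives
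$$\mu(\Psi E_n')\le\mu(E_n').$$

By the choice of $u$ and $v$, the functor $\Psi$ kills every summand of $E'_n$ with $P'\ne P$. It sends $K[P]_n$ to $K[A]^{\otimes(n-k)}$. By Lemma 5.2, the complex $\Psi E_n'$ has zero differential. Hence $\mu(E'_n)\ge bn-O(1)$. Together with (6), this gives $\mu(E_n)\ge bn-O(1)$, which proves the monomial case.

### The case of one row

Order the variables first by column and then by row, and use the lexicographic monomial order. Increasing injections preserve this order. So the initial ideals of an Inc-invariant chain again form an Inc-invariant chain. The next lemma holds for every $c$.

**Lemma 5.3.** *Let $(I_n)$ be an Inc-invariant chain of proper homogeneous ideals. Suppose there are $\delta,k$ such that, for all $n$, the ideal $\operatorname{in}(I_n)$ contains every monomial having degree greater than $\delta$ in each of $k$ columns. Then $\operatorname{reg}R_n/I_n\le\delta n+O(1)$.*

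*Proof.* Write $R_n/\operatorname{in}(I_n)=K[L]_n$. If $A^*\subseteq L$, then all letters of $A$ have degree at most $\delta$, so $\operatorname{reg}K[A]\le\delta$. Lemmas 5.1(1) and 5.2 give the bound for $K[L]_n$. Finally, $\operatorname{reg}R_n/I_n\le\operatorname{reg}R_n/\operatorname{in}(I_n)$. ∎

Now let $c=1$. We may assume that the chain is nonzero. Write $R_n/\operatorname{in}(I_n)=K[L]_n$. Let $\delta\ge0$ be the largest integer such that $L$ contains all words over $\{1,x,\dots,x^\delta\}$. It exists because the ideals are proper and not all zero.

For some $k$, the word consisting of $k$ letters $x^{\delta+1}$ is not in $L$. So every word of $L$ has fewer than $k$ letters of degree greater than $\delta$. It follows that $\dim R_n/I_n<k$, and hence
$$n-k<\operatorname{pd}R_n/I_n\le n.$$
Lemma 5.3 gives $\operatorname{reg}R_n/I_n\le\delta n+O(1)$.

For the reverse inequality, let $H_n(t)$ be the Hilbert series of $R_n/I_n$, and put $h_d=1+t+\dots+t^d$. Lemmas 5.1(2) and 5.2, together with partial fractions, give
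$$H_n(t)=\sum_{d=0}^{\delta}p_d(n)\,h_d^{\,n}\quad(n\gg0),\qquad p_d\in\mathbb Q(t)[X].$$
Choose a real number $t_0\in(0,1)$ that is not a pole of any coefficient. By the definition of $\delta$, we have $H_n(t_0)\ge h_\delta(t_0)^n$. This forces $p_\delta\ne0$.

Define the degree of a rational function of $t$ as the degree of its numerator minus that of its denominator. For each nonzero $p_d$, the degree of $p_d(n)$ is constant for large $n$. Therefore $\deg H_n=\delta n+O(1)$. On the other hand,
$$H_n(t)=\frac{\sum_{i,j}(-1)^i\beta_{ij}(R_n/I_n)\,t^j}{(1-t)^n},$$
and $\beta_{ij}\ne0$ implies $j\le n+\operatorname{reg}R_n/I_n$. Hence
$$\operatorname{reg}R_n/I_n\ge\deg H_n\ge\delta n-O(1).$$
This completes the proof of Theorem D. ∎
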